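\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bo}{\mathrm O}

\begin{document}

\title{\bf Worst-case queries in squarish $k$-d trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $k$-d tree on $n$ uniform points in $[0,1]^d$ in which every cell is cut across its longest side. Devroye, Jabbour and Zamora-Cura conjectured that the worst query in this tree has the same order of cost as a randomly placed one. For partial match queries with $s<d$ specified coordinates we prove this, and show that the maximal cost divided by $n^{1-s/d}$ tends to a constant almost surely and with all moments. The main tool is a contraction argument in the supremum norm. For range queries the conjecture holds in the plane and fails for every $d\ge3$, where the largest ratio of the two costs has the exact order $(\log n/\log\log n)^{(d-2)/(d-1)}$. We also extend the upper bound for randomly placed queries to arbitrary data inserted in random order.
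\end{abstract}

\section{Introduction}

The $k$-d tree of Bentley \cite{be75} is a binary search tree for points in $d\ge2$ dimensions. Every node owns a box, called its cell, and the cell of the root is $[0,1)^d$. The points are inserted one at a time. The first point to fall into a cell after its creation is stored at its node and cuts the cell in two, by a hyperplane perpendicular to one of the axes. We take cells to be products of intervals of the form $[a,b)$. In the standard version of the tree the axis rotates with the depth. In the \emph{squarish} version of Devroye, Jabbour and Zamora-Cura \cite{djz00} it is the axis of the longest side of the cell. Ties are broken by an arbitrary fixed order of the axes.

A search for the points in a closed axis-parallel box $Q$ visits the nodes whose cells meet $Q$. Their number in the squarish tree with $n$ points is denoted by $C_n(Q)$. A \emph{partial match query} specifies $s$ coordinates, $1\le s<d$, and leaves the others free. Its cost is
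\[
C_n(x):=C_n\big(\{x\}\times[0,1]^{d-s}\big),\qquad x\in[0,1)^s .
\]
Except in Theorem \ref{thm:free}, the data are independent and uniform on the unit cube.

Let $Q$ have side lengths $1\ge\Delta_1\ge\dots\ge\Delta_d\ge0$, which may depend on $n$, and put
\[
a_i:=n^{1/d}\Delta_i,\qquad B=B_n(\Delta):=\log n+\prod_{i=1}^d(1+a_i).
\]
It is shown in \cite{djz00} that the expected cost has order $B$ when the centre of $Q$ is uniformly distributed, and order $n^{1-s/d}$ for a uniformly distributed partial match query. These are the orders for a perfectly balanced tree. That paper closes with three problems on squarish trees. It conjectures that $\E[\sup_xC_n(x)]=\bo(n^{1-s/d})$. It conjectures that $\E[W_n(\Delta)]=\bo(B)$, where
\[
W_n(\Delta):=\sup_{z\in\R^d}C_n(z+Q).
\]
Finally, it suggests that the upper bound for randomly placed queries holds for data with any density. We answer all three questions. For the first we obtain a limit theorem.

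\begin{thm}\label{thm:pm}
Let $1\le s<d$ and let $g:[0,\infty]^s\to(0,\infty)$ be the continuous function defined in \eqref{eq:g} below. As $n\to\infty$, almost surely and with all moments,
\[
\frac{\sup_x C_n(x)}{n^{1-s/d}}\to\max g .
\]
For each fixed $x\in(0,1)^s$ we have $C_n(x)/n^{1-s/d}\to g(\infty,\dots,\infty)$ in the same sense.
\end{thm}

For range queries a further term appears. Set
\[
\Psi(m):=\sum_{j=1}^{d-2}a_1\cdots a_j\;m\Big(\frac{a_{j+1}}{m}\Big)^{j/(d-1)},\qquad
M:=\frac{\log n}{\log(a_1+\log n)} .
\]
The symbols $\lesssim$ and $\asymp$ denote bounds for $n\ge n_0(d)$ with constants that depend only on $d$.

\begin{thm}\label{thm:range}
For all $\Delta$ we have $B+\Psi(M)\lesssim\E[W_n(\Delta)]\lesssim B+\Psi(\log n)$. If $a_1\ge\log^2n$, then
\[
\E[W_n(\Delta)]\asymp B+\Psi(M).
\]
With probability at least $1-n^{-2}$, these upper bounds hold for $W_n(\Delta)$ itself, for all $\Delta$ simultaneously.
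\end{thm}

For $d=2$ the sum $\Psi$ is empty, so the second conjecture is true in the plane. It is also true in every dimension for boxes with $\Delta_1\ge n^{\varepsilon-1/d}$, where $\varepsilon>0$ is fixed, because $M$ is then bounded. In general it is false, by the following amount.

\begin{thm}\label{thm:ratio}
For every $d\ge2$,
\[
\sup_\Delta\frac{\E[W_n(\Delta)]}{B_n(\Delta)}\asymp\Big(\frac{\log n}{\log\log n}\Big)^{\frac{d-2}{d-1}} .
\]
\end{thm}

The extra cost comes from rare cells from which many thin parallel slabs are cut in succession. Each slab then carries what is essentially a tree of dimension $d-1$, and one thin query box can meet all of them. The third question has a positive answer, and no density is needed.

\begin{thm}\label{thm:free}
Insert any $n$ points of $[0,1)^d$, no two of which share a coordinate, in uniformly random order. If the centre of $Q$ is uniform on the cube and independent of the order, then $\E[C_n(Q)]\lesssim B$.
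\end{thm}

Two points are left open. For $d\ge3$ and $a_1<\log^2n$, the bounds in Theorem \ref{thm:range} may differ by a factor of order at most $\log\log n$. Also, we do not decide whether the two constants in Theorem \ref{thm:pm} differ.

For standard $k$-d trees, Flajolet and Puech \cite{flpu86} found that a random partial match query has an exponent larger than $1-s/d$. Randomly placed range queries were analysed by Chanzy, Devroye and Zamora-Cura \cite{cdz01} and by Duch and Mart\'{\i}nez \cite{duma02}. The reduction of a range query to its faces, which we use in Section \ref{sec:upper}, is familiar from this line of work. For quadtrees and standard $k$-d trees in the plane, Broutin, Neininger and Sulzbach \cite{bns13} obtained a limit process for partial match queries, and with it the worst case. Broutin and Sulzbach \cite{brsu19} did the same for range queries and name squarish trees as a subject for later work. The first-order limits in these two papers are random, whereas those in Theorem \ref{thm:pm} are constants. For static trees cut at the median across the longest side, Dickerson, Duncan and Goodrich \cite{ddg00} proved polylogarithmic bounds for approximate queries.

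Our approach to Theorem \ref{thm:pm} is taken from the analysis of optimal FIND algorithms by Sulzbach, Neininger and Drmota \cite{snd14}, which builds on the contraction method \cite{ro91,grro96}. They treat the cost as a process in the query, realize the recursion on one infinite tree, and compare processes with the same jumps in the supremum norm. The subproblems live on disjoint sets of queries. Hence the norm of their sum is a maximum, and bounding this maximum by a sum of $p$-th powers gives a contraction. In a $k$-d tree only the cuts in specified directions separate queries, while cuts in free directions superpose the two subproblems. We restore the contraction by subtracting a multiple of the volume in the free directions, which is additive under such cuts. Theorems \ref{thm:range}--\ref{thm:free} use the volumes of all coordinate projections in a similar way, but they rest on separate arguments.

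\bigskip
{\bf Plan of the paper.} Section \ref{sec:constr} sets up the infinite tree and contains the contraction argument, which already proves the first conjecture. Section \ref{sec:pm} introduces $g$ and proves Theorem \ref{thm:pm}. Theorems \ref{thm:range}--\ref{thm:free} are proved in Section \ref{sec:range}. The proof of an exponential moment bound, Lemma \ref{lem:exp}, is deferred to the Appendix.

\section{Construction and supremum of the cost process}\label{sec:constr}

\subsection{Construction}

For a box $R$ we write $r_1,\dots,r_d$ for its side lengths, $\ell(R)$ for the largest of them and $|R|$ for its volume. Take a Poisson process of unit intensity on $R\times(0,\infty)$, call the last coordinate time, and insert the points in order of time. This gives an infinite binary tree of cells. A cell $R'$ is cut at a uniform position of its longest side, at time $E/|R'|$ after its creation, where $E$ is standard exponential. The relative positions and the exponential variables of all cells are independent. The first $n$ points form the squarish tree of $n$ uniform points in $R$.

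Let $\cP_\rho(R)$ be the partition of $R$ into the maximal cells with $\ell\le\rho$. For $z\in R$ let $R_0\supset R_1\supset\cdots$ be the cells containing $z$. Let $\tau_\rho$ be the time at which the cell of $\cP_\rho(R)$ containing $z$ is created.

\begin{lem}\label{lem:basic}
The following bounds are uniform in $R$, $z$ and $\rho$.
\begin{enumerate}
\item[(i)] For each $p\ge1$ there is $\gamma_p\ge1$ such that $\big\||\cP_\rho(R)|\big\|_p\le\Lambda^{\gamma_p}$ whenever $\Lambda\ge2$ and $\ell(R)\le\Lambda\rho$.
\item[(ii)] Every moment of the number of $j$ with $\rho<\ell(R_j)\le2\rho$ is bounded.
\item[(iii)] With $\omega:=\prod_i\min(r_i,\rho)$ we have $\Prob(\tau_\rho>u/\omega)=\bo(u^{-1/d})$ for $u\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By conditioning and Minkowski's inequality it suffices to treat $\Lambda=2$. Give a cell the rank $\sum_i\lceil\log^+_{4/3}(r_i/\rho)\rceil\le3d$, which vanishes exactly when $\ell\le\rho$. If a cell of positive rank is cut, its smaller child has lower rank, and with probability at least $1/2$ so has its larger child. Thus each such cell is replaced by cells of lower rank whose number has a geometric tail, and this is repeated at most $3d$ times.

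(ii) Apply (i) to the cell of $\cP_{2\rho}(R)$ that contains $z$.

(iii) Summing (ii) over dyadic scales gives $\E\sum_{j:\,\ell(R_j)>\rho}\rho/\ell(R_j)=\bo(1)$. So for $\delta\le1$, with probability $1-\bo(\delta)$, none of these cells is cut within distance $\delta\rho$ of $z$. On this event they satisfy $|R_j|\ge\delta^{d-1}\omega\,\ell(R_j)/\rho$, and the expectation of $\tau_\rho$ restricted to the event is $\bo(\delta^{1-d}/\omega)$. Take $\delta=u^{-1/d}$ and use Markov's inequality.
\end{proof}

We write $\gamma:=\gamma_2$.

\subsection{The supremum of the partial match process}

Declare $k$ of the directions free and the others specified, and let $v(R)$ be the product of the free side lengths of $R$. For a cell $R$ let $C_R^\tau(x)$ be the number of cells in its subtree that meet the partial match query $x$ and are cut within time $\tau$ of the creation of $R$. Put $C_R:=C_R^1$ and $\|C_R\|:=\sup_xC_R(x)$.

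Descend from $R$ to $\cP_\rho(R)$, keeping both children at every cut in a free direction and one child at every other cut. We call any set $\sigma\subset\cP_\rho(R)$ obtained in this way a \emph{section}. The cells that meet a query passing through $R$ form a section, and every section satisfies
\begin{equation}\label{eq:cons}
\sum_{R'\in\sigma}v(R')=v(R).
\end{equation}
Let $H_R$ be the largest size of a section of $\cP_1(R)$. Both $Y_R=\|C_R\|$ and $Y_R=H_R$ satisfy, for all $\rho\ge1$,
\begin{equation}\label{eq:rec}
Y_R\le|\cP_\rho(R)|+\max_\sigma\sum_{R'\in\sigma}Y_{R'} ,
\end{equation}
where the $Y_{R'}$ are independent given $\cP_\rho(R)$.

\begin{prop}\label{prop:sup}
Let $1\le k<d$ and $p\ge1$. For both choices of $Y_R$, uniformly over all boxes $R$,
\[
\|Y_R\|_p=\bo\big(v(R)+(1+\ell(R))^{k-1/2}\big).
\]
\end{prop}

\begin{proof}
We use induction on $k$ and may assume $p\ge4\gamma$. For a large $\Lambda$, chosen below, put $u_m:=u_0\Lambda^{m(k-1/2)}$. We construct a bounded increasing sequence $(A_m)$ such that
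\begin{equation}\label{eq:ind}
\big\|(Y_R-A_mv(R))^+\big\|_p\le u_m\qquad\text{whenever }\ell(R)\le\Lambda^m .
\end{equation}
This implies the proposition. If $\ell(R)\le1$, then $H_R=1$ and $\|C_R\|$ is bounded by a Poisson variable of mean at most one. So \eqref{eq:ind} holds for $m=0$ with $A_0=0$ and $u_0$ large. We also require $u_0\ge\Lambda^{\gamma_p}$.

Assume \eqref{eq:ind} for $m$. Let $\rho=\Lambda^m$ and $\ell(R)\le\Lambda\rho$, and put $\cP=\cP_\rho(R)$ and $G=|\cP|$, so that $\|G\|_p\le u_m$. With $X_{R'}:=(Y_{R'}-A_mv(R'))^+$, relations \eqref{eq:cons} and \eqref{eq:rec} give
\[
Y_R-A_mv(R)\le G+\max_\sigma\sum_{R'\in\sigma}X_{R'} .
\]
Let $X^*$ and $X^{**}$ be the largest and the second largest of the $X_{R'}$, $R'\in\cP$, with $X^{**}=0$ if $G=1$. Bounding maxima by sums, over cells and over pairs of distinct cells, we get
\begin{equation}\label{eq:maxsum}
\E[(X^*)^p\mid\cP]\le Gu_m^p,\qquad \E[(X^{**})^{2p}\mid\cP]\le G^2u_m^{2p}.
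\end{equation}

Suppose first that a free side of $R$ has length at most $\rho$. No cut leading to $\cP$ is in that direction, so the sections do not change if we declare it specified. Their largest size $H$ therefore satisfies $\|H\|_{2p}\le K_0\Lambda^{k-1}$ with $K_0$ independent of $\Lambda$. For $k\ge2$ this is the proposition for $k-1$ after scaling, and for $k=1$ we have $H=1$. The sum over any section is at most $HX^*$, and by \eqref{eq:maxsum},
\[
\|HX^*\|_p\le\|H\|_{2p}\|G\|_2^{1/p}u_m\le K_0\Lambda^{k-3/4}u_m .
\]
Hence $\|(Y_R-A_mv(R))^+\|_p\le(1+K_0\Lambda^{k-3/4})u_m$.

Otherwise $v(R)\ge\rho^k$. The sum over any section is at most $X^*+GX^{**}$. By \eqref{eq:maxsum} and Lemma \ref{lem:basic}(i), we have $\|X^*\|_p\le\Lambda^{1/4}u_m$ and $\|GX^{**}\|_{2p}\le K_1u_m$ for some $K_1=K_1(\Lambda,p,d)$. Since $(y-a)^+\le y^2/a$ for $a>0$, it follows that $\|(GX^{**}-K_1^2u_m)^+\|_p\le u_m$. With
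\[
A_{m+1}:=A_m+K_1^2u_m\rho^{-k}=A_m+K_1^2u_0\Lambda^{-m/2}
\]
we obtain $\|(Y_R-A_{m+1}v(R))^+\|_p\le(2+\Lambda^{1/4})u_m$.

For large $\Lambda$ both bounds are at most $u_{m+1}$. The sequence $(A_m)$ is bounded, as required.
\end{proof}

Take $k=d-s$ and a cube $R$ of volume $2n$. With probability at least $1/2$ it receives $n$ or more points by time one, and this event is independent of their positions. Costs increase with the number of points, so Proposition \ref{prop:sup} yields
\begin{equation}\label{eq:mom}
\big\|\sup_xC_n(x)\big\|_p=\bo(n^{1-s/d})\qquad\text{for all }p\ge1 .
\end{equation}

\section{Analysis of the partial match process}\label{sec:pm}

In this section the directions $1,\dots,s$ are specified and $k=d-s$. We first describe the cells around a point and define $g$. We then stop the tree at an intermediate scale and compare the cost process, in the supremum norm, with a sum of copies of $g$ aligned with the cells at that scale.

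\subsection{Preliminaries}

Move a point $z\in R$ to the origin and write $R=U_1\times\dots\times U_d$. Let $\Pi_1,\dots,\Pi_d$ be independent unit Poisson processes on $\R\times(0,\infty)$. Cut $U_i$ at the points of $\Pi_i$, in the order of their second coordinates, and record the successive pieces containing $0$. Each piece arises from the previous one by a uniform cut. If we start from $R$ and repeatedly replace the longest factor by its successor, we therefore obtain the law of $(R_j)$. In particular, the cell of $\cP_\rho(R)$ containing $z$ is $\prod_iU_i[\rho]$, where $U_i[\rho]$ is the first piece of length at most $\rho$, and the factors are independent.

Suppose that $z_i$ is uniform on a side of length $r_i>\rho$. The logarithms of the lengths of the pieces then decrease by independent exponential steps of rate two. By lack of memory,
\begin{equation}\label{eq:over}
|U_i[\rho]|/\rho\quad\text{has density }2y\text{ on }(0,1).
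\end{equation}

The construction also applies to unbounded intervals. For $u\in[0,\infty]^s$ take $U_i=[-u_i,\infty)$ for $i\le s$, read as $\R$ if $u_i=\infty$, and $U_i=\R$ for $i>s$. The lengths of the pieces now decrease from $\infty$ to $0$, and the boxes $\prod_iU_i[\rho]$, $\rho>0$, form a decreasing sequence $(R_j)_{j\in\mathbb Z}$. With independent standard exponential variables $E_j$ we define
\begin{equation}\label{eq:g}
T_j:=\sum_{m\le j}\frac{E_m}{|R_m|},\qquad
\Xi:=\sum_j\frac{\ind_{\{T_j\le1\}}}{v(R_j)},\qquad g(u):=\E[\Xi].
\end{equation}
Following a tagged cell to compute a mean cost is a device used for quadtrees by Curien and Joseph \cite{cujo11}.

\subsection{Proof of Theorem \ref{thm:pm}}

If the query $x$ meets $R$, let $\delta_R(x)\in[0,\infty)^s$ be the vector of distances from $x_i$ to the nearer end of the $i$-th side of $R$.

\begin{prop}\label{prop:mean}
The function $g$ is finite, positive and continuous on $[0,\infty]^s$. As $N\to\infty$,
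\[
\E[C_R(x)]/v(R)-g(\delta_R(x))\to0,
\]
uniformly over the boxes $R$ with all sides in $[\sqrt N/2,N]$ and the queries $x$ that meet $R$.
\end{prop}

Put $\varepsilon:=1/(4\gamma+4)$ and $h:=N^{1-\varepsilon}$. Let $\cP:=\cP_h([0,N)^d)$ and $S^\tau:=\sum_{R'\in\cP}C^\tau_{R'}$.

\begin{prop}\label{prop:conc}
Uniformly in $\tau\le1$ we have $\E\big\|S^\tau-\E[S^\tau\mid\cP]\big\|=\bo(N^{k-\varepsilon/4})$.
\end{prop}

We deduce the theorem first and prove the two propositions afterwards.

\begin{proof}[Proof of Theorem \ref{thm:pm}]
Let $R=[0,N)^d$. Let $\mathcal E$ be the event that all cells of $\cP$ have all sides at least $\sqrt N$, that $|\cP|\le\sqrt N$, and that $\cP$ is complete by time $N^{-1/2}$. By Lemma \ref{lem:basic}(i), $\E|\cP|\le N^{\gamma\varepsilon}$. Each cut leading to $\cP$ produces a side shorter than $\sqrt N$ with conditional probability at most $2\sqrt N/h$. If none does, each of the waiting times involved has mean at most $1/N$. Hence $\Prob(\mathcal E^c)=\bo(N^{-1/4})$.

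On $\mathcal E$ we have $S^\tau\le C_R\le S^1+\sqrt N$ with $\tau=1-N^{-1/2}$. By scaling, $C^\tau_{R'}(x)$ has the law of $C_{\tau^{1/d}R'}(\tau^{1/d}x)$. Proposition \ref{prop:mean} and \eqref{eq:cons} thus show that on $\mathcal E$ the conditional means of $S^\tau$ and $S^1$ both differ by $o(N^k)$, uniformly in $x$, from
\[
Z(x):=\sum_{R'\in\cP\text{ meeting }x}v(R')\,g(\delta_{R'}(x)).
\]
By Proposition \ref{prop:conc}, for every $\eta>0$,
\[
\Prob\big(\|C_R-Z\|>\eta N^k\big)=\bo(N^{-\varepsilon/4}).
\]

From \eqref{eq:cons} we get $\|Z\|\le N^k\max g$. Let $u$ maximize $g$ and put $x_i=\min(u_i,N^{1/4})$. On $\mathcal E$ no cut lies within distance less than $\sqrt N$ of a parallel face of $R$. So $\delta_{R'}(x)=x$ for all cells meeting this query, and $Z(x)=N^k(\max g+o(1))$.

Next fix $x\in(0,1)^s$. With probability $1-\bo(N^{-1/4})$, no cut leading to $\cP$ in a direction $i\le s$ lies within $\sqrt N$ of $Nx_i$. In that case $Z(Nx)=N^k(g(\infty,\dots,\infty)+o(1))$.

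Now use a single Poisson process on $[0,1)^d\times(0,\infty)$. Its tree at time $N^d$ is a scaled copy of the tree just studied. The Borel--Cantelli lemma gives both limits almost surely along $N=(1+\eta)^m$, for each $\eta>0$. Costs increase with time, and the number of points at time $N^d$ is almost surely asymptotic to $N^d$. Letting $\eta\downarrow0$ along a sequence gives almost sure convergence in $n$. The moments converge by \eqref{eq:mom}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
We show that $\E[C_R(x)]/v(R)\to g(u)<\infty$ along every admissible sequence with $N\to\infty$ and $\delta_R(x)\to u$. A diagonal argument then gives the continuity of $g$, and compactness of $[0,\infty]^s$ gives the uniformity.

Let $z=(x,y)$ with $y$ uniform on the free sides of $R$. A cell $R'$ that meets the query contains $z$ with probability $v(R')/v(R)$. Hence $\E[C_R(x)]/v(R)=\E[\Xi_R]$, where $\Xi_R$ is formed as in \eqref{eq:g} from the cells $(R_j)_{j\ge0}$ containing $z$. For $\kappa>1$ we split this sum into three parts according to $\ell(R_j)$.

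Given the cells, the event $T_j\le1$ has probability at most $|R_j|\le v(R_j)\ell(R_j)^s$. By Lemma \ref{lem:basic}(ii), the terms with $\ell(R_j)\le1/\kappa$ contribute $\bo(\kappa^{-s})$ to the mean.

By \eqref{eq:over}, the expected number of cells of $\cP_\rho(R)$ meeting the query is
\[
v(R)\prod_{i>s}\E\big[1/|U_i[\rho]|\big]=\bo\big(v(R)\min(\rho,\sqrt N)^{-k}\big).
\]
Each of them contains on average $\bo(1)$ cells with $\rho/2<\ell\le\rho$. Summing over dyadic $\rho$, the terms with $\ell(R_j)>\kappa$ contribute $\bo(\kappa^{-k}+N^{-k/2}\log N)$.

For the remaining terms, reflect the specified directions so that the nearer end is on the left, and use the same $\Pi_i$ for all $N$. The endpoints of the intervals $U_i$ converge in probability to those used in \eqref{eq:g}. For any $\kappa'\ge\kappa$, the cells with $1/\kappa<\ell\le\kappa'$ in the limiting sequence are determined by finitely many points of the $\Pi_i$. Almost surely none of these points lies at $-u_i$, and the lengths of the pieces are distinct and different from $1/\kappa$, $\kappa$ and $\kappa'$. So these finite lists of cells converge in probability, and we attach the same exponential variables to corresponding cells.

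By Lemma \ref{lem:basic}(iii), the time spent in cells with $\ell>\kappa'$ tends to zero in probability as $N\to\infty$ and then $\kappa'\to\infty$. Passing to the limit in partial sums shows that the bound of that lemma also holds for the limiting sequence. In particular $T_j\to0$ there as $j\to-\infty$, so $g(u)>0$. Almost surely no $T_j$ equals one, so the middle part of $\Xi_R$ converges in probability to that of $\Xi$. It is at most the number of its terms times $\prod_{i>s}|U_i[1/\kappa]|^{-1}$. This product is bounded in $L_{3/2}$ by \eqref{eq:over}, and the number of terms is bounded in every $L_p$. Hence the means of the middle parts converge.

By Fatou's lemma the bounds for the two outer parts carry over to $\Xi$. We conclude by letting $\kappa\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
We use two standard inequalities, see \cite{blm13}. Let $\epsilon_i$ be independent uniform signs. For independent random functions $f_i$ we have $\E\|\sum(f_i-\E f_i)\|\le2\,\E\|\sum\epsilon_if_i\|$. For a finite set $A$ of vectors we have $\E\max_{a\in A}|\sum\epsilon_ia_i|\le\sqrt{2\log(2|A|)}\max_{a\in A}|a|_2$.

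Given $\cP$, the $C^\tau_{R'}$ are independent right-continuous step functions. As $x$ varies, the vector $(C^\tau_{R'}(x))_{R'\in\cP}$ takes at most $(1+\nu)^s$ values, where $\nu$ is the total number of cuts involved. Here $\nu$ is at most $|\cP|$ plus a Poisson variable of mean $N^d$. The vector has at most $H$ nonzero entries, where $H$ is the largest size of a section of $\cP$. Each entry is at most $Y^*:=\max_{R'\in\cP}\|C_{R'}\|$. So the expectation in question is
\[
\bo\Big(\E\big[\sqrt{\log(2+\nu)}\,H^{1/2}\,Y^*\big]\Big).
\]
Let $p=8\gamma$. Proposition \ref{prop:sup} gives $\|H\|_p=\bo(N^{\varepsilon k})$ and, as in \eqref{eq:maxsum}, $\|Y^*\|_p=\bo(N^{\gamma\varepsilon/p}h^k)$. H\"older's inequality yields the bound $\bo(\sqrt{\log N}\,N^{k-\varepsilon k/2+\varepsilon/8})$, which suffices.
\end{proof}

\section{Analysis of range queries}\label{sec:range}

In Sections \ref{sec:upper} and \ref{sec:lower} we write $t:=\log n$ and enlarge the unit cube by the factor $N:=n^{1/d}$. The query box then has sides $a_1\ge\dots\ge a_d$.

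\subsection{Upper bounds}\label{sec:upper}

Small cells will be counted through the points they store. Large cells are handled by the next lemma, which is proved in the Appendix.

\begin{lem}\label{lem:exp}
Let $\rho\ge1$ and let $F$ be a box with sides $b_1,\dots,b_d\ge0$, the largest of which is $b^*$. Let $D_\rho(F)$ be the number of cells with $\ell>\rho$ in the infinite tree on $[0,N)^d$ that meet $F$. Put
\[
P:=\prod_i(1+b_i/\rho),\qquad
\Gamma:=1+\sum_{i:\,b_i>0}\frac{\prod_{j\ne i}(1+b_j/\rho)}{\log(2+b^*/b_i)} .
\]
Then $\E\exp(cD_\rho(F)/\Gamma)\le\exp(C(P+t)/\Gamma)$, where $c,C>0$ depend only on $d$.
\end{lem}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:range} and \ref{thm:ratio}]
Every translate of $Q$ lies in a box with corners in $N^{-1}\mathbb Z^d$ and sides $(\lceil Na_i\rceil+1)/N$. This enlargement changes $B$ and $M$ by bounded factors. For $m\le t$ it changes $\Psi(m)$ by $\bo(tN^{-1/(d-1)}B)=\bo(B)$. So we may assume that $Q$ is such a grid box, and in particular that all $a_i>0$. Only polynomially many of these boxes meet the cube.

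Let $R$ be a cell meeting $Q$, and let $I$ be the set of directions in which the side of $R$ is contained in that of $Q$. In every other direction the side of $R$ contains an endpoint of the side of $Q$. Thus $R$ meets a face $F$ of $Q$ that extends in the directions $I$. If $|I|=d$, the point stored at $R$ lies in $Q$. If $|I|<d$ and $\ell(R)\le\rho$, it lies in the box obtained by thickening $F$ by $\rho$ in the directions outside $I$, which has volume $(2\rho)^{d-|I|}\prod_{i\in I}a_i$. If $\ell(R)>\rho$, then $R$ is counted by $D_\rho(F)$. We may choose $\rho$ separately for each face.

By the Chernoff bound, a given box of volume $V$ contains $\bo(V+t)$ of the $n$ points. By Lemma \ref{lem:exp}, $D_\rho(F)=\bo(P+t\Gamma)$. With suitable constants, each statement fails with probability smaller than any prescribed power of $1/n$. So with probability at least $1-n^{-2}$ they hold for all grid boxes, all their faces and all $\rho=1,2,4,\ldots$ up to $2N$. Faces with $|I|\le1$ cost $\bo(B)$, as we see by taking $\rho=1$. Rounding $\rho$ changes only constants, and $D_\rho=0$ for $\rho\ge N$. On this event we therefore have
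\[
C_n(Q)\lesssim B+\sum_{2\le|I|\le d-1}\ \inf_{\rho\ge1}f_I(\rho),
\]
where, with $a_I^*:=\max_{i\in I}a_i$,
\begin{equation}\label{eq:fI}
f_I(\rho):=\rho^{d-|I|}\prod_{i\in I}a_i+\sum_{i\in I}\frac{t\prod_{j\in I\setminus\{i\}}(1+a_j/\rho)}{\log(2+a_I^*/a_i)} .
\end{equation}
Since $C_n(Q)\le n$, the exceptional event is negligible in expectations. It remains to bound $\inf f_I$.

\emph{Theorem \ref{thm:range}.} Let $q=|I|$. As the $a_i$ are ordered, we have, with $m=t$,
\begin{equation}\label{eq:fm}
f_I(\rho)\lesssim B+\rho^{d-q}a_1\cdots a_q+m\sum_{j=1}^{q-1}a_1\cdots a_j\,\rho^{-j}.
\end{equation}
If $a_1\ge t^2$, then \eqref{eq:fm} also holds with $m=M$. Indeed, the $i$-th summand in \eqref{eq:fI} is $\bo(B)$ if $1\notin I$ or $a_i\ge t$, since its product then omits a factor of $\prod_j(1+a_j)$ that exceeds $t$. Otherwise its denominator is at least $\frac12\log a_1$.

If $a_q\ge m$, then $\rho=1$ in \eqref{eq:fm} gives $\bo(B)$. If $a_q<m$, take $\rho=(m/a_q)^{1/(d-1)}$. The second term in \eqref{eq:fm} then equals the summand $j=q-1$ of $\Psi(m)$. The last term is at most $\Psi(m)$, because $a_q\le a_{j+1}$ for $j<q$.

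\emph{Theorem \ref{thm:ratio}.} Put $\mu:=(t/\log t)^{(d-2)/(d-1)}$. If $|I|\ge3$, then $\rho=t^{1/(d-2)}$ gives
\[
f_I(\rho)\lesssim\rho^{d-3}B+t+tB/\rho\lesssim t^{(d-3)/(d-2)}B\lesssim\mu B .
\]
If $|I|=2$, with sides $a\ge a'$, take $\rho=(t/\log t)^{1/(d-1)}$. Then $\rho^{d-2}=\mu$ and $t/\rho=\mu\log t$, so
\[
f_I(\rho)\lesssim t+\mu\Big(aa'+a'\log t+\frac{a\log t}{\log(2+a/a')}\Big).
\]
We have $a'\log t\le aa'+\log^2t\lesssim B$. The last fraction is $\bo(aa')$ if $a'\ge\log t$, and $\bo(t)$ if $a\le t/\log t$. In the remaining case $a/a'\ge t/\log^2t$, and the fraction is $\bo(a)$. Hence $f_I(\rho)\lesssim\mu B$.
\end{proof}

The upper bound also controls nearest neighbour search. A search that opens cells in order of their distance from the query point needs only the nodes counted in the following statement.

\begin{cor}
With probability $1-\bo(n^{-2})$, uniformly over all points $z$ of the cube, only $\bo(\log n)$ nodes have a cell at least as close to $z$ as the nearest data point.
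\end{cor}

\begin{proof}
By a union bound over a grid, with this probability every $z$ has a data point within distance $\bo(t^{1/d})$. For a box with all $a_i\asymp t^{1/d}$ we have $B+\Psi(t)\lesssim t$.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

Let $F$ be a $j$-dimensional box inside a cell $R$. By Lemma \ref{lem:basic}(iii) there is $C_0\ge1$ with the following property. If $\prod_i\min(r_i,\rho)\ge C_0$, then at time $1/4$ after the creation of $R$, each point of $F$ lies with probability at least $1/2$ in an uncut cell with $\ell\le\rho$. Such a cell covers $j$-dimensional volume at most $\rho^j$ of $F$. At this time, and at all later times, we thus have
\begin{equation}\label{eq:cover}
\E[\text{number of uncut cells meeting }F]\ge\tfrac12\rho^{-j}\,\mathrm{vol}_j(F).
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:range} and \ref{thm:ratio}]
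A box that meets the cell of a deepest node costs at least $\log_2n$. For the other terms we run the Poisson tree on $[0,N)^d$ up to time $1/2$. The event that it has more than $n$ points contributes $o(1)$ to expected costs. The number of uncut cells meeting $Q$ exceeds the cost of $Q$ by at most one. So \eqref{eq:cover} with $\rho=C_0^{1/d}$ and $j=1,\dots,d$ gives $\E[W_n(\Delta)]\gtrsim B$.

Now fix $1\le j\le d-2$. We may assume $w:=a_{j+1}>0$, and we put
\[
m:=\Big\lfloor\frac M{4d+4}\Big\rfloor,\qquad \rho:=\Big(\frac{2C_0M}{w}\Big)^{1/(d-1)},\qquad L:=a_1+t .
\]
The $j$-th summand of $\Psi(M)$ has order $Ma_1\cdots a_j\rho^{-j}$. It is $\bo(B)$ if $w\ge M$, if $m=0$, or if $a_1\le\rho$. We exclude these cases. Then $1\le\rho\le L\le n^{1/(4d+4)}$ and $M/w\le L^{d-1}$.

Call a cell of $\cP_{16L}([0,N)^d)$ a candidate if all its sides exceed $8L$ and it is created by time $1/8$. By \eqref{eq:over} and Lemma \ref{lem:basic}(iii), a uniform point lies in a candidate with probability $(3/4)^d-o(1)$. So with probability bounded away from zero the candidates cover a fixed fraction of the cube, and then their number is at least of order $n^{3/4}$.

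Call a candidate successful if the following three things happen along one line of descent.
\begin{enumerate}
\item[(a)] The first $d$ cuts, after each of which we keep the lower piece, leave a side in $[4L,5L]$ in direction $j+1$ and sides in $[L,2L]$ in all other directions.
\item[(b)] Each of the next $m$ cuts removes from the lower end, in direction $j+1$, a slab of width in $[w/(2m),w/m]$. We continue with the remainder.
\item[(c)] These $d+m$ cuts take total time at most $1/8$.
\end{enumerate}
This is consistent with the cutting rule. In (a), a side not yet cut is longer than all sides already cut. In (b), the side in direction $j+1$ stays at least $4L-w\ge3L$, so it remains the longest.

Each cut in (a) has conditional probability at least $1/16$, and each cut in (b) at least $w/(10mL)\ge L^{-d-1}$. The cells being cut have volume at least $L^d\ge t^2$, so (c) has conditional probability $1-o(1)$. The probability of success is therefore at least of order $L^{-(d+1)m}\ge n^{-1/4}$. The candidates evolve independently. Hence some candidate is successful with probability bounded away from zero.

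Choose the first successful candidate in some fixed order. This choice does not depend on the subtrees of its slabs. Place the lower corner of $Q$ at the lower corner of the candidate. Inside each of the $m$ slabs, $Q$ then contains a $j$-dimensional box with sides $a_1,\dots,a_j$. Each slab exists by time $1/4$ and satisfies
\[
\prod_i\min(r_i,\rho)\ge\min\Big(\frac w{2m},1\Big)\rho^{d-1}\ge C_0 .
\]
By \eqref{eq:cover}, the conditional expected number of uncut cells meeting $Q$ at time $1/2$ is at least $\frac m2a_1\cdots a_j\rho^{-j}$. This has the order of the $j$-th summand of $\Psi(M)$, and Theorem \ref{thm:range} follows.

For Theorem \ref{thm:ratio} and $d\ge3$, take $a_1=t^2$ and $a_2=\dots=a_d=1$. Then $B\asymp t^2$, $M\asymp t/\log t$ and $\Psi(M)\ge t^2M^{(d-2)/(d-1)}$. For $d=2$ the bound $\E[W_n(\Delta)]\gtrsim B$ is all that is needed.
\end{proof}

\subsection{Arbitrary data}

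We return to the unit cube.

\begin{proof}[Proof of Theorem \ref{thm:free}]
Say that a node has class $j$ if the size of its subtree lies in $[2^j,2^{j+1})$. The nodes of class $j$ form at most $n2^{-j}$ disjoint paths. The direction of a cut is determined by the cell, and the cutting point is uniform among the points of the subtree. So with conditional probability at least $1/2$, both children receive at most three quarters of these points. Given everything above its top node, a path therefore has expected length at most six.

For $S\subseteq\{1,\dots,d\}$ put $w_S(R):=\prod_{i\in S}r_i$, and let $\sigma_S(j)$ be the expected sum of $w_S$ over the cells of class $j$. We claim that for $2^j\le n$,
\begin{equation}\label{eq:sigma}
\sigma_S(j)\lesssim(n2^{-j})^{1-|S|/d}.
\end{equation}
For $S=\emptyset$ this has just been shown. In general $w_S$ does not increase along a path, so $\sigma_S(j)$ is at most six times the expected sum of $w_S$ over the top nodes. Their cells are disjoint, which proves \eqref{eq:sigma} for $|S|=d$.

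Let $1\le q:=|S|<d$ and assume \eqref{eq:sigma} for larger sets. A cut in a direction of $S$ preserves the sum of $w_S$. A cut of a cell $R$ in a direction $i\notin S$ increases this sum by $w_S(R)$, and $w_S(R)\le w_{S\cup\{i\}}(R)^{q/(q+1)}$ because $r_i$ is the longest side. All proper ancestors of the top nodes have class greater than $j$. By H\"older's inequality,
\[
\sigma_S(j)\lesssim1+\sum_{i\notin S}\sum_{j'>j}\sigma_{S\cup\{i\}}(j')^{\frac q{q+1}}\,\sigma_\emptyset(j')^{\frac1{q+1}}
\lesssim1+\sum_{j'>j}(n2^{-j'})^{1-q/d},
\]
which proves \eqref{eq:sigma}.

Summing over $j$, the expected sum of $w_S$ over all nodes is $\bo(n^{1-|S|/d})$ for $|S|<d$ and $\bo(\log n)$ for $|S|=d$. The random box meets a cell $R$ with probability at most $\prod_i(r_i+\Delta_i)=\sum_Sw_S(R)\prod_{i\notin S}\Delta_i$. Summing over the nodes gives $\E[C_n(Q)]\lesssim B$.
\end{proof}

\section{Appendix}

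\subsection{Proof of Lemma \ref{lem:exp}}

By scaling we may take $\rho=1$, with a root cell of side at most $N$. Label the axes so that $b_1=b^*$. Put $\theta:=c/\Gamma$. We will fix a large $K$ first and a small $c$ afterwards. Below, $C$ denotes constants depending only on $d$.

Let $R$ be a cell meeting $F$. Put $\alpha_i:=\min(1,b_i)$, and let $y_i$ be the length of the $i$-th side of $R\cap F$ divided by $\alpha_i$, with $y_i:=0$ if $b_i=0$. With $\bar r_i:=\max(r_i,1/2)$ define
\[
\Phi(R):=K\sum_i\log(2\bar r_i)+\Big(\sum_i\big(2-\bar r_i^{-1/2}\big)\Big)\sum_{\emptyset\ne A\subseteq\{1,\dots,d\}}K^{|A|+1}\prod_{j\in A}y_j .
\]
Set $\Phi(R):=0$ if $R$ misses $F$. Then $\Phi\ge0$, and $\Phi\le CK^{d+1}(P+t)$ at the root. We show that if $R$ meets $F$ and $\ell:=\ell(R)>1$, then its children $R'$ and $R''$ satisfy
\begin{equation}\label{eq:drift}
\E\exp\big(\theta(\Phi(R')+\Phi(R'')-\Phi(R))\big)\le e^{-\theta}.
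\end{equation}
This suffices. Cut such cells one at a time, and let $X_m$ be the number of cuts made in $m$ steps plus the sum of $\Phi$ over the current cells. By \eqref{eq:drift}, $e^{\theta X_m}$ is a supermartingale, and Fatou's lemma gives the assertion.

Let the cut be in direction $i$, and let $V$ be the relative length of the smaller piece, which is uniform on $[0,1/2]$. Let $\mathcal H$ be the event that both children meet $F$. Its probability is $\pi:=\alpha_iy_i/\ell$. In either child, the sum $\sum_j\log(2\bar r_j)$ is smaller than in $R$ by at least $V$, and the sum $\sum_j(2-\bar r_j^{-1/2})$ by at least $V\ell^{-1/2}/2$. The products $\prod_{j\in A}y_j$ with $i\in A$ are additive. The other terms of $\Phi$ are duplicated on $\mathcal H$ and only there. With $\Sigma:=\prod_{j\ne i}(1+Ky_j)$ this gives
\[
\Phi(R')+\Phi(R'')-\Phi(R)\le J\ind_{\mathcal H}-ZV,
\]
where
\[
J:=2dK(\Sigma+\log2\ell),\qquad Z:=K+\tfrac12K^2y_i\Sigma\,\ell^{-1/2}.
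\]
For $x>0$ we have $\E e^{-xV}\le1-\frac15\min(1,x)$ and $\E e^{-xV}\le2/x$. So the left side of \eqref{eq:drift} is at most
\[
1-\tfrac15\min(1,\theta Z)+\Upsilon,\qquad \Upsilon:=(e^{\theta J}-1)\min\Big(\pi,\frac2{\theta Z}\Big).
\]
It is enough to prove $\Upsilon\le\frac1{10}\min(1,\theta Z)$. For $K\ge10$ and $c\le1/10$ the bound is then at most $1-\theta\le e^{-\theta}$.

If $b_i=0$, then $\Upsilon=0$. Otherwise put $\zeta:=2\ell/\alpha_i\ge2$, so that $\pi=2y_i/\zeta$. For all $j$ we have $1+y_j\le2(1+\min(b_j,\ell))$. For $i\ne1$, the definition of $\Gamma$ thus gives
\[
\theta\Sigma\le c(2K)^d\,\frac{1+\min(b_1,\ell)}{1+b_1}\,\log\Big(2+\frac{b_1}{b_i}\Big)
\le c(2K)^d\Big(\log(2+\ell)+\log\frac1{\alpha_i}\Big).
\]
Here we used that $2+b_1/b_i\le(2+b_1)/\alpha_i$ and that $\log(2+b)/(1+b)$ decreases in $b$. For $i=1$ we get $\theta\Sigma\le c(2K)^d\log3$. In both cases $\theta J\le\eta\log\zeta$ with $\eta:=CcK^{d+1}$. We also have $J\le CK\Sigma\log\zeta$. Once $\eta\le1/8$, it follows that
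\[
e^{\theta J}-1\le\theta J\zeta^{\eta}\le C\min(\theta K\Sigma,\eta)\,\zeta^{1/4}.
\]

First, this implies $\Upsilon\le C\theta K\Sigma y_i\zeta^{-3/4}\le C\theta Z/K$. Second, if $y_i\le\ell^{3/4}$, then $\pi\le2\zeta^{-1/4}$ and $\Upsilon\le C\eta$. Third, if $y_i>\ell^{3/4}$, then $y_i>1$, so $\alpha_i=1$ and $\zeta=2\ell$. In this case $Z\ge\frac12K^2\Sigma\ell^{1/4}$, and $\Upsilon\le2(e^{\theta J}-1)/(\theta Z)\le C/K$. Choosing $K$ large and then $c$ small yields $\Upsilon\le\frac1{10}\min(1,\theta Z)$, which proves \eqref{eq:drift}. \qed

\end{document}
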